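# Random polytopes need not have a sharp threshold: a counterexample, the optimal window, and all limit shapes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brazitikos and Chasapis conjectured that, for every sequence of log-concave measures on $\mathbb R^n$, the expected measure of the convex hull of $N$ random points has a sharp threshold in $\log N$. We disprove this with a convex body that has all the symmetries of the cube and lies within a factor $1-1/n$ of it. We then determine the largest possible threshold window up to an additive $O(n)$, and classify the limit shapes of the transition. We also prove the conjecture for all rotationally invariant log-concave measures, and whenever the predicted threshold is super-exponential. One lemma is phrased in terms of the scaled polarity of Gilboa, Segal and Slomka.

## 1. Introduction

### 1.1 The problem

Let $\mu$ be a probability measure on $\mathbb R^n$, $n\ge2$, with a log-concave density $f=e^{-V}$. Let $X,X_1,X_2,\dots$ be independent with law $\mu$, and put
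$$K_N=\operatorname{conv}\{X_1,\dots,X_N\},\qquad T=T_\mu=\log\min\{N:X\in K_N\}.$$
Then $\mathbb P(T\le t)=\mathbb E\,\mu(K_{\lfloor e^t\rfloor})$.

A sequence $(\mu_n)$ has a *sharp threshold around* $t_n$ if $T_{\mu_n}/t_n\to1$ in probability. This means that, for every $\varepsilon>0$, $\mathbb E\mu_n(K_N)$ jumps from $o(1)$ to $1-o(1)$ between $N=e^{(1-\varepsilon)t_n}$ and $N=e^{(1+\varepsilon)t_n}$.

Write $Q_Y(p)=\inf\{t:\mathbb P(Y\le t)\ge p\}$ for the quantiles of a random variable $Y$. The *threshold window* is
$$w(\mu,\delta)=Q_T(1-\delta)-Q_T(\delta).$$
The log-Laplace transform, the Cramér transform and its mean are
$$\Lambda(\xi)=\log\mathbb E e^{\langle\xi,X\rangle},\qquad \phi(x)=\sup_\xi\big(\langle \xi,x\rangle-\Lambda(\xi)\big),\qquad m(\mu)=\mathbb E\phi(X).$$

Dyer, Füredi and McDiarmid [DFM] proved that the uniform measure on the cube has a sharp threshold around $m=\kappa n$. Here $\kappa=\log(2\pi)-\gamma-\frac12$ and $\gamma$ is Euler's constant. Brazitikos, Giannopoulos and Pafis [BGP2] posed the threshold problem for general log-concave measures. They asked for the order of
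$$\beta_n=\sup_\mu \frac{\operatorname{Var}\phi(X)}{m(\mu)^2},$$
in the hope that it tends to zero. The expected answer was formulated as follows.

**Conjecture** (Brazitikos–Chasapis [BC, Conjecture 1]). *Every sequence of log-concave probability measures $\mu_n$ on $\mathbb R^n$ has a sharp threshold around $m(\mu_n)$.*

### 1.2 Previous results

- The conjecture holds for product measures and for some classes of rotationally invariant measures [BC]. The general rotationally invariant case was left open there. The shape of the transition for the Euclidean ball was found in [BKT].
- For uniform measures on convex bodies, Pafis [P1] proved that the logarithm of the half-space depth has variance at most $\pi^2n^2/6$. He deduced the conjecture for bodies with $m/n\to\infty$. For $s$-concave measures his bound is $\pi^2/(6s^2)$, which degenerates in the log-concave limit $s\to0$.
- For general log-concave measures, Giannopoulos and Tziotziou [GT] proved $\|\phi\|_{L^2(\mu)}\le Cn\log n$, and [P1] gives matching tail bounds. These yield $w(\mu,\delta)=O_\delta(n\log n)$.
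- In fixed dimension, Pafis [P2] proved a relative estimate for the measure of the set of points of small depth, with the sharp exponent $2/(n+1)$. Its constant and range of validity depend on $n$.

### 1.3 New results

Throughout, $\mathcal E$ is a standard exponential variable, and $C,c,C_0$ are positive absolute constants. We write $|\cdot|$ for both the Euclidean norm and volume. A body is *1-symmetric* if it is invariant under permutations and sign changes of the coordinates.

**Theorem A (the conjecture is false).** *Let $\mu_n$ be uniform on the 1-symmetric convex body*
$$W_n=\Big\{x\in\mathbb R^n:\ \|x\|_\infty+\frac1{n^2}\Big(|x|^2-\frac n3\Big)_+\le1\Big\},$$
*which satisfies $(1-\frac1n)[-1,1]^n\subseteq W_n\subseteq[-1,1]^n$. For every $a>\kappa$, the limit*
$$F(a)=\lim_{n\to\infty}\frac{\mathbb E|K_{\lfloor e^{an}\rfloor}|}{|W_n|}$$
*exists, and*
$$\frac1e\le F(a)\le\exp\Big(-\frac{2}{\pi e}e^{-2a}\Big)<1 .$$
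*In particular, $(\mu_n)$ has no sharp threshold around any sequence.*

We compute the limit law of $T/n$ exactly in Proposition 7.

**Theorem B (the optimal window).** *For every log-concave $\mu$ on $\mathbb R^n$ and $0<\delta\le\frac14$,*
$$w(\mu,\delta)\le \frac n2\Big(\log\frac1\delta+\log\log\frac1\delta\Big)+C\Big(n+\log\frac1\delta\Big).$$
*Moreover, uniformly for $e^{-n}\le\delta\le\frac14$,*
$$\sup_\mu w(\mu,\delta)=\frac n2\Big(\log\frac1\delta+\log\log\frac1\delta\Big)+O(n),$$
*and the Euclidean ball attains the supremum up to $O(n)$.*

**Theorem C (where the conjecture holds).** *Every log-concave $\mu$ on $\mathbb R^n$ satisfies*
$$\sqrt{\operatorname{Var}\phi(X)}\le \frac{\pi}{\sqrt6}\,n+\sqrt n+\sqrt2 .\tag{1}$$
*For all large $n$ we have $c\le\beta_n\le C$. The conjecture holds in each of the following cases:*

1. *$m(\mu_n)/n\to\infty$;*
2. *every $\mu_n$ is rotationally invariant.*

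*The first condition cannot be weakened to $m(\mu_n)\ge An$ for large $n$, whatever the constant $A$.*

**Theorem D (all limit shapes).** *For a distribution function $F$ on $\mathbb R$, the following are equivalent.*

1. *There are log-concave $\mu_n$ on $\mathbb R^n$ and numbers $a_n,b_n$, with $b_n/\log n\to\infty$, such that $(T_{\mu_n}-a_n)/b_n$ converges in law to $F$.*
2. *The same holds with each $\mu_n$ uniform on a 1-symmetric convex body.*
3. *The function $F$ is log-concave.*

We do not determine the $O(n)$ term in Theorem B or the best constant in (1).

### 1.4 The method

For a convex $\psi\ge0$ with $\psi(0)=0$, Gilboa, Segal and Slomka [GSS] study the scaled polarity transform
$$\mathcal A_\alpha\psi(\theta)=\alpha\inf\{s>0:\ \langle\theta,u\rangle\le1+s\psi(u)\text{ for all }u\}.$$
It satisfies the level-set inclusion
$$\{\mathcal A_\alpha\psi\le s\}\subseteq\Big(1+\frac{sv}{\alpha}\Big)\{\psi\le v\}^\circ .\tag{2}$$
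Their idea has two parts. The first is to rescale the duality so that the relevant level sets correspond. This happens at $\alpha\approx n^2$ and gives two-sided volume estimates up to factors $C^n$. The second is to use Brunn–Minkowski concavity to compare the volume profile of the level sets with a linear profile.

Both ideas have parallels for the Cramér transform. After division by $n$, the exponential tilt that centres $\mu$ at a given point lies in the level set at height $n$ of an $n^2$-scaled polar. Rescaling this tilt and comparing volumes on the dual side gives Theorem B. A comparison with the Gumbel law, an analogue of the linear profile, gives (1). The only statement from [GSS] that we use is (2).

The same scale appears in the counterexample. A typical point of a convex body is at relative distance $1/n$ from the boundary, where (2) allows tilts of dual norm of order $n^2$. A perturbation of the body of size $1/n$ may therefore change $\phi$ by order $n$.

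## 2. Preliminaries

Let $\mathcal O$ be the interior of the support of $\mu$. Let $q(x)$ be the infimum of $\mu(J)$ over closed half-spaces $J\ni x$, and put $\omega=-\log q$. We use the following known facts.

**(F1) Exponential tilts** (see [GP, §2]). The set $\Omega=\{\Lambda<\infty\}$ is open and convex, and contains $0$. The map $\nabla\Lambda:\Omega\to\mathcal O$ is a diffeomorphism with inverse $\nabla\phi$. For $x\in\mathcal O$ and $\xi=\nabla\phi(x)$, the log-concave probability measure
$$d\nu_x(y)=e^{\langle\xi,y\rangle-\Lambda(\xi)}d\mu(y)$$
has barycentre $x$ and covariance $(\nabla^2\phi(x))^{-1}$. By the Gibbs variational principle, every $\nu$ with barycentre $x$ has relative entropy $\mathrm{KL}(\nu\|\mu)\ge\phi(x)$, with equality for $\nu_x$.

**(F2) Log-concave vectors.** Suppose that $Y$ has a log-concave density $g$ on $\mathbb R^n$ and mean $b$. Then:

- $\|g\|_\infty\le e^ng(b)$ (Fradelizi [Fr]).
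- $e^{-Cn}\le\|g\|_\infty^2\det\operatorname{Cov}(Y)\le e^{Cn}$. The lower bound is classical. The upper bound is the slicing theorem of Klartag and Lehec [KL].
- $\operatorname{Var}(\log g(Y))\le n$ (Nguyen and Wang; see [FMW]).
- Every closed half-space containing $b$ has probability at least $1/e$ (Grünbaum's inequality; see [LV]).

**(F3) Size of the Cramér transform.** We have $cn\le m(\mu)\le\|\phi\|_{L^2(\mu)}\le Cn\log n$. The lower bound follows from [BGP1] and [KL], as recorded in [BC, §2]. The upper bound is [GT, Theorem 1.2].

**(F4) Depth.** Chernoff's bound and [BC, Theorem 1.1] give, for $0<\varepsilon<1$,
$$(1-\varepsilon)\omega+\log(\varepsilon/2)\le\phi\le\omega .$$
By [HLO], for each $x\in\mathcal O$ there is $N\le(3n+1)/q(x)$ with $\mathbb P(x\in K_N)\ge\frac12$.

These facts give a standard reduction of the threshold problem to the law of $\phi(X)$.

**Lemma 1.** *For $0<\eta<1$, with probability at least $1-\eta$ the numbers $T$, $\omega(X)$ and $\phi(X)$ differ by at most $C\log(n/\eta)$.*

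*Proof.* Condition on $X=x\in\mathcal O$. If $x\in K_N$, every closed half-space containing $x$ contains a sample point. Hence $\mathbb P(x\in K_N)\le Nq(x)$, and so
$$\mathbb P(T\le\omega(X)-r)\le e^{-r}.$$
Splitting the sample into independent blocks of the length given by (F4), we get $\mathbb E[e^T\mid X=x]\le 8n/q(x)$. Therefore
$$\mathbb P(T\ge\omega(X)+\log(8n)+r)\le e^{-r}.$$
Taking $\varepsilon=1/(2+\phi)$ in (F4) gives $0\le\omega-\phi\le1+2\log(4+2\phi)$. Finally, $\phi(X)\le 3m(\mu)/\eta$ with probability at least $1-\eta/3$. Take $r=\log(3/\eta)$ and use (F3). ∎

Consequently, for $Y=\phi(X)$ or $Y=\omega(X)$, and $\eta<p<1-\eta$,
$$Q_Y(p-\eta)-C\log\frac n\eta\le Q_T(p)\le Q_Y(p+\eta)+C\log\frac n\eta.\tag{3}$$

## 3. Scaled polarity and the optimal window

The laws of $T$ and $\phi(X)$ are affine invariants. In this section we dilate $\mu$ so that $\max f=1$, taking $f$ upper semicontinuous. Thus $\min V=0$. Put
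$$S_t=\{x\in\mathcal O:\phi(x)\le t\},\qquad L_v=\{x\in\mathcal O:V(x)\le v\}.$$
If $V(x_0)=0$, convexity gives $\int e^{-V/2}\le\int e^{-V((x+x_0)/2)}dx=2^n$. As in [GT], Markov's inequality then gives
$$\mu(L_v)\ge1-2^ne^{-v/2}.\tag{4}$$

**Lemma 2.** *For $z\in\mathcal O$, let $\psi_z(u)=(V(z+u)-V(z))_+$. Then*
$$\mathcal A_{n^2}\psi_z\big(\nabla\phi(z)/n\big)\le n.$$
*Consequently, $\langle\nabla\phi(z),y-z\rangle\le n+v$ for every $y\in L_v$.*

*Proof.* Put $\xi=\nabla\phi(z)$. Fradelizi's inequality for $\nu_z$ says that $\langle\xi,u\rangle-V(z+u)\le n-V(z)$ for all $u$. Hence $\langle\xi/n,u\rangle\le1+\psi_z(u)/n$, which is the first claim. If $y\in L_v$, then $\psi_z(y-z)\le v$. Apply (2) with $\alpha=n^2$ and $s=n$. ∎

**Lemma 3 (rescaling the dual variable).** *For $0<\lambda<1$ and $t,v\ge0$,*
$$\lambda\,\nabla\phi\big(\lambda S_t+(1-\lambda)L_v\big)\subseteq\nabla\phi(S_{t+n+v}).$$

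*Proof.* Let $z=\lambda x+(1-\lambda)y$ with $x\in S_t$ and $y\in L_v$, and put $\xi=\nabla\phi(z)$. Since $\lambda\xi\in\Omega$, we can write $\lambda\xi=\nabla\phi(x')$ with $x'=\nabla\Lambda(\lambda\xi)$.

Convexity of $r\mapsto\Lambda(r\xi)$ gives $\langle\xi,x'\rangle\le\langle\xi,z\rangle$. Also $\lambda(z-x)=(1-\lambda)(y-z)$. By convexity of $\phi$ and Lemma 2,
$$\phi(x')\le\phi(x)+\lambda\langle\xi,x'-x\rangle\le t+(1-\lambda)\langle\xi,y-z\rangle\le t+n+v.\qquad∎$$

The next lemma uses the change of variables by $\nabla\Lambda$, an idea of Klartag [K]. It is also combined with the slicing theorem in [GP].

**Lemma 4.** *On $\mathcal O$ we have $|\log\det\nabla^2\phi-2(\phi-V)|\le C_0n$. Moreover,*
$$|\nabla\phi(S_t)|\le e^{2t+C_0n}.$$

*Proof.* The density of $\nu_x$ at its barycentre $x$ is $e^{\phi(x)-V(x)}$. The first claim follows from (F1) and the first two items of (F2). Since $\int e^{-2V}\le1$,
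$$|\nabla\phi(S_t)|=\int_{S_t}\det\nabla^2\phi\le e^{2t+C_0n}.\qquad∎$$

**Proposition 5.** *For $0<p<p'<1$,*
$$Q_{\phi(X)}(p')-Q_{\phi(X)}(p)\le\frac n2\log\frac{\log p}{\log p'}+C\Big(n+\log\frac1{p(1-p')}\Big).$$

*Proof.* Set
$$t=Q_{\phi(X)}(p),\qquad \lambda=\frac{\log p'}{2\log p},\qquad \eta=\frac{p^2(1-p')}6,\qquad v=2n\log2+2\log\frac1\eta .$$
By (4), $\mu(L_v)\ge1-\eta$. Consider the convex set
$$M=\lambda(S_t\cap L_v)+(1-\lambda)L_v\subseteq L_v.$$
Since $p^\lambda=\sqrt{p'}$, log-concavity gives
$$\mu(M)\ge(p-\eta)^\lambda(1-\eta)^{1-\lambda}\ge\sqrt{p'}-\eta/p-\eta .$$

For any $s$, we have $\det\nabla^2\phi\ge e^{2s-2v-C_0n}$ on $M\setminus S_s$. Using $f\le1$, the injectivity of $\nabla\phi$, and Lemmas 3 and 4, we obtain
$$\mu(M\setminus S_s)\le e^{-2s+2v+C_0n}\,|\nabla\phi(M)|\le\lambda^{-n}e^{2(t-s)+4v+2(C_0+1)n}.$$
The right side equals $\eta$ when
$$s=t+\frac n2\log\frac1\lambda+2v+(C_0+1)n+\frac12\log\frac1\eta .$$
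For this $s$,
$$\mu(S_s)\ge\sqrt{p'}-\frac{3\eta}p=\sqrt{p'}-\frac{p(1-p')}2\ge p'.$$
The last step holds because $\sqrt{p'}-p'=\sqrt{p'}(1-p')/(1+\sqrt{p'})$. Thus $Q_{\phi(X)}(p')\le s$, which is the claim. ∎

**Proof of Theorem B.** Apply (3) with $\eta=\delta/2$, and Proposition 5 with $p=\delta/2$ and $p'=1-\delta/2$. Since $\log p/\log p'\le\frac4\delta\log\frac1\delta$, the upper bound follows.

For the lower bound, let $\mu$ be uniform on the unit ball $B_2^n$. The smallest cap containing $x$ has base radius $\rho=\sqrt{1-|x|^2}$ and height $1-|x|\in[\rho^2/2,\rho^2]$. It lies between a cone and a cylinder with this base and height. Since $|B_2^{n-1}|/|B_2^n|$ is of order $\sqrt n$,
$$\omega(x)=-\frac{n+1}2\log(1-|x|^2)+O(\log n).$$
The $p$-quantile of $|X|$ is $p^{1/n}$. For $p\ge e^{-n}$, the number $1-p^{2/n}$ is within absolute constant factors of $n^{-1}\log(1/p)$. Hence, for such $p$,
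$$Q_{\omega(X)}(p)=\frac{n+1}2\Big(\log n-\log\log\frac1p\Big)+O(n).$$
For $e^{-n}\le\delta\le\frac14$, inequality (3) now gives
$$w(\mu,\delta)\ge Q_{\omega(X)}\Big(1-\frac{3\delta}2\Big)-Q_{\omega(X)}\Big(\frac{3\delta}2\Big)-O(n)\ge\frac n2\Big(\log\frac1\delta+\log\log\frac1\delta\Big)-O(n).\qquad∎$$

## 4. The counterexample

### 4.1 A one-dimensional rate function

Let $\sigma$ be the uniform probability measure on $[-1,1]$. For $u\in(-1,1)$ and $s\ge0$, put
$$I_s(u)=\sup_{\theta\in\mathbb R}\Big(-\log\int e^{\theta(y-u)-s(y-u)^2}d\sigma(y)\Big).$$
The supremum is attained at the unique $\theta$ for which the probability measure proportional to $e^{\theta(y-u)-s(y-u)^2}d\sigma(y)$ has mean $u$. Call this log-concave measure $\nu_{s,u}$, and let $d_s(u)\le1$ be its variance. A direct computation and the Gibbs principle give
$$I_s(u)=\mathrm{KL}(\nu_{s,u}\|\sigma)+s\,d_s(u)\le\mathrm{KL}(\rho\|\sigma)+s\operatorname{Var}(\rho)\tag{5}$$
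for every probability measure $\rho$ on $[-1,1]$ with mean $u$. Define
$$R(v)=\sup_{s\ge0}\Big(\int I_s\,d\sigma-sv\Big),\qquad v>0.$$
The function $I_0$ is the Cramér transform of $\sigma$, so $\int I_0\,d\sigma=\kappa$.

**Lemma 6.**

(a) *Each $I_s$ is $\sigma$-integrable. The function $R$ is finite, convex, continuous and nonincreasing. It satisfies $R(v)\ge\frac12\log\frac2{\pi ev}$ for all $v>0$, and $R(v)=\kappa$ for $v\ge1$.*

(b) *For every $v>0$ there is $s\ge0$ such that*
$$\int d_s\,d\sigma\le v,\qquad \int\mathrm{KL}(\nu_{s,u}\|\sigma)\,d\sigma(u)\le R(v).$$

*Proof.* (a) In (5), take $\rho$ uniform on $[u-h,u+h]$, where $0<h\le1-|u|$. This gives
$$0\le s\,d_s(u)\le I_s(u)\le\log(1/h)+sh^2.\tag{6}$$
The choice $h=\min(1-|u|,\sqrt v)$ shows that $I_s$ is integrable and that $R(v)<\infty$. As a supremum of nonincreasing affine functions, $R$ is convex and nonincreasing. It is therefore continuous on $(0,\infty)$.

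Taking $\theta=0$ gives $I_s\ge\frac12\log(4s/\pi)$. The choice $s=1/(2v)$ then gives the lower bound for $R$. Taking $\rho=\nu_{0,u}$ in (5) gives $I_s\le I_0+s$, so $R(v)=\kappa$ for $v\ge1$.

(b) By the implicit function theorem, $d_s(u)$ is continuous in $s$. By (6), it tends to $0$ as $s\to\infty$. By bounded convergence, $D(s)=\int d_s\,d\sigma$ is continuous and tends to $0$.

If $D(0)\le v$, take $s=0$. Otherwise choose $s$ with $D(s)=v$. In both cases (5) shows that the averaged relative entropy equals $\int I_s\,d\sigma-sv\le R(v)$. ∎

### 4.2 An exact limit theorem

**Proposition 7.** *Let $H:[0,\infty)\to[0,\infty)$ be continuous, concave, nondecreasing, and positive on $(0,\infty)$. Let $\mu_n$ be uniform on*
$$W_n(H)=\Big\{x\in[-1,1]^n:\ \frac{|x|^2}n\le\frac13+H\big(n(1-\|x\|_\infty)\big)\Big\}.$$
*This is a 1-symmetric convex body, and both $\phi(X)/n$ and $T/n$ converge in law to $R(H(\mathcal E))$.*

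*Proof.* The function $G(x)=H(n(1-\|x\|_\infty))$ is continuous and concave on the cube. Hence $W=W_n(H)$ is a convex body, and it is clearly 1-symmetric.

Let $U$ be uniform on the cube, and put $\mathcal E_n=n(1-\|U\|_\infty)$. For $0\le a\le n$ we have $\mathbb P(\mathcal E_n>a)=(1-a/n)^n$, so $\mathcal E_n\to\mathcal E$ in law. Also $|U|^2/n\to\frac13$ in probability. Since $H(\mathcal E)>0$ almost surely,
$$\pi_n:=|W|/2^n\to1.$$
Thus the laws of $X$ and $U$ are at total variation distance $o(1)$. By Lemma 1 and the continuity of $R\circ H$ on $(0,\infty)$, it suffices to prove that
$$\phi(U)/n-R(H(\mathcal E_n))\to0\quad\text{in probability}.\tag{7}$$
Here $\phi$ is the Cramér transform of $\mu_n$.

*Lower bound.* Fix $x\in\operatorname{int}W$ and a supergradient $\ell$ of $G$ at $x$. Put
$$b(x)=\frac n3+nG(x)-|x|^2,\qquad \zeta=n\ell-2x.$$
Every $y\in W$ satisfies
$$|y-x|^2=|y|^2-|x|^2-2\langle x,y-x\rangle\le b(x)+\langle\zeta,y-x\rangle .$$
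For $s\ge0$ and $\theta\in\mathbb R^n$, use the tilt $\theta-s\zeta$ in the definition of $\phi$. We get
$$e^{-\phi(x)}\le\frac1{|W|}\int_We^{\langle\theta-s\zeta,\,y-x\rangle}dy\le\frac{e^{sb(x)}}{\pi_n}\prod_{i=1}^n\int e^{\theta_i(y-x_i)-s(y-x_i)^2}d\sigma(y).$$
Optimizing over $\theta$ gives
$$\phi(x)\ge\sum_{i=1}^n I_s(x_i)-sb(x)+\log\pi_n.$$
By the law of large numbers, for each fixed $s$,
$$\phi(U)/n\ge\int I_s\,d\sigma-sH(\mathcal E_n)-o_{\mathbb P}(1).$$

The variables $H(\mathcal E_n)$ are tight in $(0,\infty)$. On a compact subinterval of $(0,\infty)$, finitely many values of $s$ approximate the supremum defining $R$ to any given accuracy. Hence, for each $\varepsilon>0$, we have $\phi(U)/n\ge R(H(\mathcal E_n))-\varepsilon$ with probability tending to $1$.

*Upper bound.* Fix $a>0$, $0<v<H(a)$ and $0<\varepsilon<(H(a)-v)/2$. Take $s$ from Lemma 6(b). For $n>a$, put $r=1-a/n$. Conditionally on $\mathcal E_n>a$, the point $U/r$ is uniform on the cube.

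For $u\in(-1,1)^n$, let $Y$ have independent coordinates with laws $\nu_{s,u_i}$. Its density $g$ is log-concave, and $\mathbb EY=u$. By the law of large numbers, all $u$ outside a set of relative volume $o(1)$ satisfy
$$\mathbb E|Y|^2=\sum_i\big(u_i^2+d_s(u_i)\big)\le n\Big(\frac13+v+\varepsilon\Big)$$
and
$$\mathbb E\log\big(2^ng(Y)\big)=\sum_i\mathrm{KL}(\nu_{s,u_i}\|\sigma)\le n(R(v)+\varepsilon).$$

Fix such a $u$. We have $\operatorname{Var}|Y|^2\le n$ by independence, and $\operatorname{Var}(\log g(Y))\le n$ by (F2). By Chebyshev's inequality, the set
$$\Sigma=\Big\{y\in[-1,1]^n:\ |y|^2\le n\big(\tfrac13+v+2\varepsilon\big),\ \ 2^ng(y)\le e^{n(R(v)+2\varepsilon)}\Big\}$$
satisfies $\mathbb P(Y\in\Sigma)\ge1-2/(\varepsilon^2n)$. Moreover $r\Sigma\subseteq W$, because $G(ry)\ge H(a)>v+2\varepsilon$ for every $y$ in the cube.

Let $J$ be any closed half-space containing $ru$. For large $n$, Grünbaum's inequality gives
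$$\mathbb P(Y\in\Sigma\cap r^{-1}J)\ge\frac1e-\frac2{\varepsilon^2n}\ge\frac13.$$
Using the bound for $g$ on $\Sigma$, we obtain
$$\mu_n(J)\ge2^{-n}r^n|\Sigma\cap r^{-1}J|\ge\tfrac13\,r^ne^{-n(R(v)+2\varepsilon)}.$$
Since $r^n\to e^{-a}$, it follows that $\phi(ru)\le\omega(ru)\le n(R(v)+3\varepsilon)$ for large $n$.

We may take $v$ arbitrarily close to $H(a)$. Hence, for all $a,\varepsilon>0$,
$$\mathbb P\big(\mathcal E_n>a,\ \ \phi(U)/n>R(H(a))+\varepsilon\big)\to0 .$$
Choose a compact interval in $(0,\infty)$ that contains $\mathcal E$ with probability close to $1$. Apply the last estimate to each $a$ in a fine finite grid of that interval. Since $R\circ H$ is uniformly continuous there, the upper bound in (7) follows. ∎

**Proof of Theorem A.** The body $W_n$ is $W_n(H)$ for $H(u)=u$. It contains $(1-\frac1n)[-1,1]^n$ because $|x|^2\le n$ on the cube. By Proposition 7, $T/n\to R(\mathcal E)$ in law.

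By Lemma 6(a), $R$ takes each value $a>\kappa$ at exactly one point $v_a$, and
$$\frac2{\pi e}e^{-2a}\le v_a<1.$$
Thus the law of $R(\mathcal E)$ has no atom at $a$, and $F(a)=\mathbb P(\mathcal E\ge v_a)=e^{-v_a}$. This gives the stated bounds.

Suppose that $T/t_n\to1$ in probability. Along a subsequence, $T/n$ would then converge to a constant in $[0,\infty]$. This is impossible, since $R(\mathcal E)$ is not constant. ∎

## 5. Proof of Theorem C

### 5.1 The variance bound

For convex bodies, the argument of [P1] rests on the concavity of $q^{1/n}$, which fails for general log-concave measures. We work instead with the level sets of $\phi-V$.

Let $x,y\in\mathcal O$, $0<\lambda<1$ and $z=\lambda x+(1-\lambda)y$. If $Y\sim\nu_x$, then $\lambda Y+(1-\lambda)y$ has mean $z$. Write $h(Y)$ for differential entropy, so that $\phi(x)=\mathbb EV(Y)-h(Y)$. By (F1), convexity of $V$, and Jensen's inequality $\mathbb EV(Y)\ge V(x)$,
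$$\begin{aligned}\phi(z)&\le-h(Y)+n\log\tfrac1\lambda+\lambda\,\mathbb EV(Y)+(1-\lambda)V(y)\\&\le\phi(x)+n\log\tfrac1\lambda+(1-\lambda)\big(V(y)-V(x)\big).\end{aligned}\tag{8}$$

Fix $a\in\mathbb R$ and put $b=a+n\log\frac1\lambda$. If $\phi(x)-V(x)\le a$, then (8) and log-concavity give
$$\min\{f(z),e^{b-\phi(z)}\}\ge f(x)^\lambda f(y)^{1-\lambda}.$$
Let $Z=\phi(X)-V(X)$, which is square integrable by (F2) and (F3). Take $\mathcal E$ independent of $Z$. The Prékopa–Leindler inequality yields
$$\mathbb P(Z-\mathcal E\le b)=\mathbb E\min\{1,e^{b-Z}\}\ge\mathbb P(Z\le a)^\lambda.\tag{9}$$

Let $\Gamma(p)=-\log\log(1/p)$. This is the quantile function of the standard Gumbel law, whose variance is $\pi^2/6$. Put $\Delta=Q_Z-Q_{Z-\mathcal E}$. For $p<p'$, apply (9) with $a=Q_Z(p)$ and $\lambda=\log p'/\log p$. We obtain
$$0\le Q_Z(p')-Q_Z(p)\le n\big(\Gamma(p')-\Gamma(p)\big)+\Delta(p').\tag{10}$$

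The monotone coupling minimizes quadratic cost, so $\int_0^1\Delta^2\le\mathbb E\mathcal E^2=2$. Also,
$$\operatorname{Var}Z=\iint_{0<p<p'<1}\big(Q_Z(p')-Q_Z(p)\big)^2dp\,dp',$$
and the same identity holds for the Gumbel law. Taking $L^2$ norms in (10) gives $\sqrt{\operatorname{Var}Z}\le\pi n/\sqrt6+\sqrt2$. Since $\operatorname{Var}V(X)\le n$, inequality (1) follows.

### 5.2 The growth condition and the order of $\beta_n$

If $m(\mu_n)/n\to\infty$, then (1), Chebyshev's inequality and Lemma 1 give $T/m(\mu_n)\to1$ in probability. The bound $\beta_n\le C$ follows from (1) and (F3).

Now apply Proposition 7 with $H(u)=\varepsilon u$, where $\varepsilon>0$ is fixed. The variables $\phi(X)/n$ converge in law and, by (1), have bounded variances. They are therefore bounded in $L^2$. It follows that
$$\frac{m(\mu_n)}n\to\mathbb ER(\varepsilon\mathcal E)<\infty,\qquad \liminf_{n\to\infty}\frac{\operatorname{Var}\phi(X)}{n^2}\ge\operatorname{Var}R(\varepsilon\mathcal E)>0 .$$
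Taking $\varepsilon=1$ gives $\liminf\beta_n>0$.

None of these sequences has a sharp threshold. By Lemma 6(a), $\mathbb ER(\varepsilon\mathcal E)\to\infty$ as $\varepsilon\to0$. So no condition of the form $m(\mu_n)\ge An$ is sufficient.

### 5.3 Rotationally invariant measures

By passing to subsequences and using §5.2, we may assume that $m(\mu_n)/n$ is bounded. Normalize $\max f=1$ by a dilation, and write $\phi(x)=\phi_0(|x|)$. Both $\phi$ and $V$ are nondecreasing functions of $|x|$.

Let $x\in\mathcal O$ and $r=|x|>0$. Then $S_{\phi(x)}=rB_2^n$, and its image under $\nabla\phi$ is $\phi_0'(r)B_2^n$. The first ball has volume at most $e^{V(x)}$, because $f\ge e^{-V(x)}$ on it. The second has volume at most $e^{2\phi(x)+C_0n}$, by Lemma 4. Multiplying these bounds and using $|B_2^n|^{2/n}\ge c/n$, we get
$$r\phi_0'(r)\le Cn\exp\Big(\frac{2\phi(x)+V(x)}n\Big).$$

Let $X'$ be an independent copy of $X$. Integrating between $|X|$ and $|X'|$ gives
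$$\frac{|\phi(X)-\phi(X')|}n\le C\,\Big|\log\frac{|X|}{|X'|}\Big|\ \max_{x\in\{X,X'\}}\exp\Big(\frac{2\phi(x)+V(x)}n\Big).$$
The maximum is bounded in probability, by Markov's inequality and (4). Bobkov [Bo] proved that $\operatorname{Var}|X|\le(\mathbb E|X|)^2/n$ for every rotationally invariant log-concave $X$. Hence $|X|/|X'|\to1$ in probability.

Thus $(\phi(X)-\phi(X'))/n\to0$ in probability. By (1) it is bounded in $L^2$, so it also tends to $0$ in $L^1$. Therefore
$$\mathbb E|\phi(X)-m(\mu_n)|\le\mathbb E|\phi(X)-\phi(X')|=o(n).$$
Since $m(\mu_n)\ge cn$, Lemma 1 gives $T/m(\mu_n)\to1$ in probability. ∎

## 6. Proof of Theorem D

Statement 2 clearly implies statement 1.

**Statement 1 implies statement 3.** By Lemma 1, $(\phi(X)-a_n)/b_n$ also converges in law to $F$. Convexity of $\phi$ gives
$$\lambda S_s+(1-\lambda)S_t\subseteq S_{\lambda s+(1-\lambda)t}.$$
So the distribution functions $t\mapsto\mu_n(S_{a_n+b_nt})$ are log-concave. In the limit,
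$$F(\lambda s+(1-\lambda)t)\ge F(s)^\lambda F(t)^{1-\lambda}$$
whenever all three arguments are continuity points of $F$. For general $s,t$, shift both by $h>0$ outside a countable set, let $h\downarrow0$, and use right continuity.

**Statement 3 implies statement 2.** For $u>0$ put $g(u)=\inf\{t:F(t)\ge e^{-u}\}$. This function is finite and nonincreasing. Its epigraph is $\{(u,t):u>0,\ -\log F(t)\le u\}$, so $g$ is convex. Since $e^{-\mathcal E}$ is uniform on $(0,1)$, the variable $g(\mathcal E)$ has distribution function $F$.

For $k\ge2$, define $g_k$ on $[0,\infty)$ as follows. It equals $g$ on $[1/k,k]$ and the constant $g(k)$ on $[k,\infty)$. On $[0,1/k]$ it follows a supporting line of $g$ at $1/k$. Each $g_k$ is bounded, continuous, convex and nonincreasing, and $g_k(\mathcal E)\to g(\mathcal E)$ almost surely.

By Lemma 6(a), there is $v_0>0$ at which $R$ is differentiable with $R'(v_0)<0$. For small $\varepsilon>0$, the function $v_0-\varepsilon g_k$ satisfies the hypotheses of Proposition 7. As $\varepsilon\to0$,
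$$\frac{R(v_0-\varepsilon g_k(\mathcal E))-R(v_0)}{\varepsilon|R'(v_0)|}\to g_k(\mathcal E)\quad\text{almost surely}.$$
Choose $\varepsilon_k$ so that the laws of the two sides are within Lévy distance $1/k$. Put $H_k=v_0-\varepsilon_kg_k$ and $s_k=\varepsilon_k|R'(v_0)|$.

By Proposition 7 there is a strictly increasing sequence $(n_k)$ such that the following hold for all $n\ge n_k$:

- $ns_k\ge k\log n$;
- for the uniform measure on $W_n(H_k)$, the law of $(T-nR(v_0))/(ns_k)$ is within Lévy distance $2/k$ of the law of $g_k(\mathcal E)$.

For $n_k\le n<n_{k+1}$, let $\mu_n$ be uniform on $W_n(H_k)$, and set $a_n=nR(v_0)$ and $b_n=ns_k$. Then $b_n/\log n\to\infty$, and $(T-a_n)/b_n$ converges in law to $F$. ∎
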